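\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ca}{\mathcal C}
\newcommand{\cc}{\Subset}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Exact decay rates]{Exact decay rates for harmonic function spaces on solids of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

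\begin{abstract}
Let $\Omega_2\cc\Omega_1$ be solids of revolution in $\R^d$ $(d\geq3)$, not necessarily convex or smooth. We show that the singular values of the restriction map between their harmonic Bergman spaces satisfy $-\log s_n\sim(n/\Ca)^{1/(d-1)}$, where $\Ca$ is given by a convex variational problem in the hyperbolic plane. This solves Kolmogorov's width problem for harmonic functions on such sets, and yields the optimal constant in the eigenvalue decay of bounded operators on spaces of harmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck \cite{Gro} observed that bounded operators on spaces of holomorphic functions have eigenvalues which decay at a stretched exponential rate. Bandtlow and Chu \cite{BC} proved the counterpart $|\lambda_n|\leq K\exp(-cn^{1/(d-1)})$ for harmonic functions on open sets in $\R^d$. Their bound comes from the singular values of the restriction map, or \emph{canonical identification},
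\[ J:h^2(\Omega_1)\to h^2(\Omega_2)\qquad(\Omega_2\cc\Omega_1) \]
between harmonic Bergman spaces. For concentric balls they computed
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{-\log s_n(J)}{n^{1/(d-1)}}\,,
\end{equation}
while for other sets they obtained a one-sided estimate by covering with balls. It is natural to ask whether the limit exists and what it is.

For holomorphic functions this is Kolmogorov's problem on widths. In one variable the answer is given by the capacity of a condenser (see \cite{Wid}), and this also governs harmonic functions in the plane. In several variables it is given by the Bedford--Taylor capacity, by work of Zakharyuta and Nivoche (see \cite{Zak,Niv,BN}). The proofs use products of holomorphic functions and the subharmonicity of $\log|u|$, and neither is available for harmonic functions when $d\geq3$. Bruneau and Raikov \cite{BR} determined the asymptotics for harmonic Toeplitz operators on a ball whose symbols have radial compact support, and left other domains and supports open. The exponent $1/(d-1)$ has been extended to equations with measurable coefficients (see \cite{HMP} and the references there), without a sharp constant. We know of no published evaluation of \eqref{eq:limit} for $d\geq3$ beyond cases in which the variables separate completely.

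In this paper we evaluate \eqref{eq:limit} for sets of revolution about a common axis. Let $\rho$ be the distance to the axis. For a function $\phi$ on the meridian half-plane put
\[ I(\phi)=\iint\int_0^{|\nabla\phi|}\sqrt{(r^2-\rho^{-2})_+}\;dr\,dx_1\,d\rho\,, \]
and let $E(s)$ be the infimum of $I(\phi)$ over all $\phi$ equal to $0$ on $\Omega_2$ and to $s$ outside $\overline\Omega_1$. We shall show in Theorem~\ref{main} that
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{-\log s_n(J)}{n^{1/(d-1)}}=\Ca^{-1/(d-1)},\qquad
\Ca=\frac{2d}{\pi\,(d-3)!}\int_0^\infty\frac{E(s)}{s^{d+1}}\,ds\,.
\end{equation}
We require only that $\Omega_1\neq\R^d$ be the interior of its closure, and that $\Omega_2$ and the exterior of $\Omega_1$ have finitely many components. The same constant governs Kolmogorov widths in the uniform norm and the optimal eigenvalue bound. Unlike its planar counterpart, it is not a multiple of the conformal capacity (Proposition~\ref{rigid}). We do not settle the existence of \eqref{eq:limit} for sets without rotational symmetry.

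The main ingredient is a substitute for the subharmonicity of $\log|u|$. A harmonic function of large angular frequency $\tau$ gives a function $v$ on the half-plane, and limits of $\tau^{-1}\log|v|$ turn out to be subsolutions of the Euler--Lagrange equation of $I$. This leads to a sharp two-constants theorem (Proposition~\ref{twoconst}), which we apply to functions with prescribed poles for the lower bound and with prescribed zeros for the upper bound. Replacing an equilibrium measure by poles and zeros is a device going back to Walsh \cite{Wal}, and it also underlies \cite{Zak,Niv}. Functionals of the form $I$ were studied by Magnanini and Talenti \cite{MT} in connection with the complex eikonal equation. Our passage from viscosity to weak subsolutions follows an idea of Julin and Juutinen \cite{JJ}.

\begin{notation}
Throughout, $d\geq3$. We write $h(\Omega)$ for the Fr\'echet space of harmonic functions on $\Omega$ and $h^2(\Omega)=h(\Omega)\cap L^2(\Omega)$. Singular values $s_n$ and eigenvalues $\lambda_n$ are ordered by decreasing modulus and repeated according to multiplicity.

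Points of $\R^d$ are written $x=(x_1,x')$, with $\rho=|x'|$. The half-plane $\Hy=\{z=x_1+i\rho:\rho>0\}$ carries the hyperbolic metric $|dz|/\rho$, whose distance function is $\dist$. Gradients, Laplacians and the area measure $m$ on $\Hy$ are Euclidean, and closures of subsets of $\Hy$ are taken in $\Hy$. The letter $C$ denotes constants which may depend on the geometric data, but not on the frequency or on the solution being estimated.
\end{notation}

\section{Energy and nonlinear potentials}

In this section we define the constant $\Ca$ and construct the comparison functions needed later. An open set $\Omega\subset\R^d$ is \emph{of revolution} if it is invariant under all orthogonal maps of $x'$. Its \emph{section} is $\Omega^*=\{x_1+i|x'|:x\in\Omega,\ x'\neq0\}$.

\begin{defn}
A \emph{pair} $(\Omega_1,\Omega_2)$ consists of non-empty open sets of revolution with $\Omega_2\cc\Omega_1$ and $\overline\Omega_1\neq\R^d$. We put
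\[ X=\Omega_2^*,\qquad Y=(\R^d\setminus\overline\Omega_1)^*. \]
The pair is \emph{regular} if $\Omega_1$ is the interior of its closure and both $\Omega_2$ and $\R^d\setminus\overline\Omega_1$ have finitely many components.
\end{defn}

For a regular pair $\Hy\setminus\overline Y=\Omega_1^*$. Moreover $X$ and $Y$ have finitely many components, because the axis has codimension at least two.

For $z\in\Hy$ and $p\in\R^2$ let
\[ f(p)=\int_0^{|p|}\sqrt{(r^2-\rho^{-2})_+}\,dr,\qquad
A(p)=\nabla_pf=\sqrt{(|p|^2-\rho^{-2})_+}\;\frac p{|p|}\,, \]
where the dependence on $z$ is suppressed. Then
\begin{equation}\label{eq:A}
|A(p)-p|\leq1/\rho,\qquad (A(p)-A(p'))\cdot(p-p')\geq0\,.
\end{equation}
Since $f$ is strictly convex off the disc $|p|\leq1/\rho$, equality in the second relation forces $p=p'$ or $A(p)=A(p')=0$. For $\phi\in H^1_{\rm loc}(\Hy)$ put $I(\phi)=\int f(\nabla\phi)\,dm$. This functional is invariant under hyperbolic isometries.

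\begin{defn}
For a pair $(\Omega_1,\Omega_2)$ and $s\geq0$ let
\[ E(s)=\inf\{I(\phi):\phi\in H^1_{\rm loc}(\Hy),\ \phi=0\text{ on }X,\ \phi=s\text{ on }Y\}, \]
and define $\Ca=\Ca(\Omega_1,\Omega_2)$ by the integral in \eqref{eq:main}.
\end{defn}

Two observations will be used repeatedly.
\begin{itemize}
\item[(T)] Replacing $\phi$ by its maximum or minimum with a function that is $1$-Lipschitz for $\dist$ does not increase $I$. In particular, competitors may be assumed to take values in $[0,s]$.
\item[(L)] If $0\leq\phi_j\leq s$, and $\phi_j$ is eventually equal to $0$ on each compact subset of $X$ and to $s$ on each compact subset of $Y$, then $\liminf I(\phi_j)\geq E(s)$.
\end{itemize}
The first holds because $f$ vanishes for $|p|\leq1/\rho$. The second follows from weak compactness in $H^1_{\rm loc}$ and the convexity of $f$; the same argument shows that $E(s)$ is attained. The function $E$ is convex, $E(s)\leq Cs^2$, and $E(s)=0$ precisely when $s\leq\dist(X,Y)$, a positive number. Hence $0<\Ca<\infty$, and
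\begin{equation}\label{eq:C}
\Ca=\frac2{\pi\,(d-3)!}\int_0^\infty E'(s)\,s^{-d}\,ds\,.
\end{equation}

\begin{lem}\label{cutoff}
Let the pair be regular, let $X_0\subset\overline X$ be compact and non-empty, and let $s,\eps>0$. Then there is $\psi\in H^1(\Hy)$ with compact support in $\Omega_1^*$ such that $\psi=s$ near $X_0$ and $I(\psi)<E(s)+\eps$.
\end{lem}

\begin{proof}
Take a competitor $0\leq\phi\leq s$ with $I(\phi)<E(s)+\eps$, and replace it by $\max\{\phi,\min\{s,\dist(\cdot,X_0)-1\}\}$. Then $\psi=s-\phi$ has compact support and vanishes on $Y$, while $\phi$ still vanishes on the part of $X$ within distance $1$ of $X_0$.

In the rest of the proof distances are Euclidean. Let $F$ be compact, with $r$-neighbourhood $F_r$. Suppose that $\eta$ is of class $H^1$ near $F$, and that every circle of radius less than some $r_0$ centred in $F$ meets an open set on which $\eta=0$. Poincar\'e's inequality on circles gives $\int_D\eta^2\leq Cr^2\int_D|\nabla\eta|^2$ for discs $D$ of radius $r<r_0$ centred in $F$. Thus $\eta=0$, and hence $\nabla\eta=0$, almost everywhere on $F$. Covering $F_{2r}$ by discs with bounded overlap, we get
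\[ r^{-2}\int_{F_{2r}}\eta^2\,dm\leq C\int_{F_{3r}}|\nabla\eta|^2\,dm\to0\qquad(r\to0). \]
Therefore multiplying $\eta$ by a cut-off which is $0$ on $F_r$, is $1$ off $F_{2r}$ and has gradient at most $1/r$ changes it by $o(1)$ in $H^1$.

As $X$ and $Y$ have finitely many components, this applies to $\phi$ with $F=X_0$, and to $\psi$ with $F=\overline Y\cap\supp\psi$. These two sets are disjoint, and the two modifications produce the required function.
\end{proof}

A \emph{condenser} $(K,G)$ consists of an open set $G\cc\Hy$ with smooth boundary and a compact set $K\subset G$ which is the closure of a non-empty open set with smooth boundary. We put
\[ E_{K,G}(s)=\min\{I(\phi):\phi\in H^1_0(G),\ \phi=s\text{ on }K\}. \]
We shall use the Calder\'on--Zygmund estimate (see \cite{Sim}): on a smooth bounded open set, the solution $\omega\in H_0^1$ of $\Delta\omega=\dv B$ satisfies $\norm\omega_{W^{1,q}}\leq C\norm B_{L^q}$ for $2\leq q<\infty$.

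\begin{lem}\label{equil}
Let $\phi$ be a minimiser for $E_{K,G}(s)$. Then $\phi\in W_0^{1,4}(G)$, and $\sigma=-\dv A(\nabla\phi)$ is a positive measure in $G$ supported in $K$. Its mass $\Phi$, called the \emph{flux}, is a subgradient of $E_{K,G}$ at $s$.
\end{lem}

\begin{proof}
In $G\setminus K$ we have $\Delta\phi=\dv(\nabla\phi-A(\nabla\phi))$, and the vector field on the right is bounded by \eqref{eq:A}. This gives the regularity. For a test function $\eta\geq0$ and $t>0$ we have $I(\phi+t\eta)\geq I(\min\{\phi+t\eta,s\})\geq I(\phi)$, so $\sigma\geq0$. Finally, if $\phi'$ competes for $E_{K,G}(s')$, then $\phi'-\phi=s'-s$ on $K$, whence
\[ I(\phi')-I(\phi)\geq\int A(\nabla\phi)\cdot\nabla(\phi'-\phi)\,dm=(s'-s)\Phi\,.\qedhere \]
\end{proof}

\begin{lem}\label{flux}
Suppose that $E$ is differentiable at $s>0$, and let $\eps>0$.
\begin{itemize}
\item[(i)] There is a condenser with $K\subset Y$ and $\partial G\subset X\cup\{\dist(\cdot,K)>s+5\}$ whose flux at $s$ is at least $E'(s)-\eps$.
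\item[(ii)] Let the pair be regular, and let $X_0\subset\overline X$ be compact and non-empty with $\dist(X\setminus X_0,Y)>s$. There is a condenser with $X_0\subset K$ and $G\cc\Omega_1^*$ whose flux at $s$ is at most $E'(s)+\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a small $\eta>0$.

(i) Exhaust $Y$ and $X$ by smooth compact sets $K_j$ and $X_j$. Let $G_j=D_j\setminus X_j$, where $D_j$ is an open hyperbolic disc containing $X_j$ and all points within distance $s+6$ of $K_j$. Taking the minimum of a competitor for $E(s-\eta)$ with $(s-\eta-\dist(\cdot,K_j))_+$ shows that $E_{K_j,G_j}(s-\eta)\leq E(s-\eta)$. By (L), $E_{K_j,G_j}(s)\geq E(s)-\eta^2$ for large $j$. So the flux is at least $(E(s)-E(s-\eta))/\eta-\eta$.

(ii) By Lemma~\ref{cutoff} there is such a condenser with $E_{K,G}(s+\eta)\leq E(s+\eta)+\eta^2$. If $0\leq\phi\leq s$ competes for $E_{K,G}(s)$, then $\min\{s-\phi,\dist(\cdot,X\setminus X_0)\}$ competes for $E(s)$, so $E_{K,G}(s)\geq E(s)$. Hence the flux is at most $(E(s+\eta)-E(s))/\eta+\eta$.
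\end{proof}

Let $\mu$ be a finite signed measure on $G$, let $U^\mu$ be its Green potential for $-\Delta$, and put $P=\nabla U^\mu\in L^1(G)$. By \eqref{eq:A} the map $\omega\mapsto-\dv(A(P+\nabla\omega)-P)$ is continuous, monotone and coercive from $H_0^1(G)$ to its dual. It therefore has a zero $\omega$, and we call $g=U^\mu+\omega$ a \emph{potential} of $\mu$. It satisfies
\[ -\dv A(\nabla g)=\mu\,. \]
Since $\Delta\omega=\dv(\nabla g-A(\nabla g))$, the norm of $\omega$ in $W_0^{1,4}(G)$ is bounded by a constant depending only on $G$. In particular, if
\begin{equation}\label{eq:mu}
\mu=\gamma m+2\pi\sum_i\kappa_i\delta_{a_i}\qquad(\gamma>0,\ \kappa_i\neq0)
\end{equation}
with finitely many distinct $a_i\in G$, then $g$ is continuous on $\overline G\setminus\{a_i\}$, vanishes on $\partial G$, and equals $-\kappa_i\log|z-a_i|+O(1)$ near $a_i$.

\begin{prop}\label{discrete}
Let $(K,G)$ be a condenser with flux $\Phi$ at $s$, and let $\eps>0$.
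\begin{itemize}
\item[(i)] If $\Phi>0$, then every neighbourhood of $K$ in $G$ contains a compact set $F$ with the following property. There is a measure \eqref{eq:mu}, with $a_i$ interior to $F$, $\kappa_i>0$ and $2\pi\sum\kappa_i=\Phi$, which has a potential at most $s+\eps$ on $\partial F$.
\item[(ii)] There is a measure \eqref{eq:mu}, with $a_i\in K$, $\kappa_i<0$ and $2\pi\sum|\kappa_i|=\Phi+\eps$, which has a potential at most $-s+\eps$ on $K$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\phi$ and $\sigma$ be as in Lemma~\ref{equil}. Put $\nu=\sigma$ in case (i), and $\nu=-\sigma-\eps\,m|_K/m(K)$ in case (ii). Then $U^\nu\in W_0^{1,4}(G)$. Choose finitely supported measures $\nu_j$ on $\supp\nu$, of the same sign and mass as $\nu$, converging weakly to $\nu$. Let $g_j=U^{\mu_j}+\omega_j$ be a potential of $\mu_j=\nu_j+m/j$.

Measures embed compactly in $W^{-1,r}$ for $r<2$. So, along a subsequence, $P_j=\nabla U^{\mu_j}$ converges to $P=\nabla U^\nu$ almost everywhere, while $\omega_j\to\omega$ uniformly and weakly in $W_0^{1,4}$. For $\eta\in H_0^1(G)$ monotonicity gives
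\[ \int(A(P_j+\nabla\eta)-P_j)\cdot\nabla(\eta-\omega_j)\,dm\geq0\,. \]
The first factor converges in $L^2$ by \eqref{eq:A} and dominated convergence, so the inequality passes to the limit. Taking $\eta=\omega+t\eta'$ and letting $t\to0$ from both sides, we see that $g=U^\nu+\omega\in W_0^{1,4}(G)$ is a potential of $\nu$.

(i) Here $\int(A(\nabla g)-A(\nabla\phi))\cdot\nabla(g-\phi)\,dm=0$. By the case of equality in \eqref{eq:A}, $\nabla g=\nabla\phi$ almost everywhere on $\{A(\nabla\phi)\neq0\}$. Hence
\[ \int|g-\phi|\,d\sigma=\int A(\nabla\phi)\cdot\nabla|g-\phi|\,dm=0\,, \]
and $g=s$ on $\supp\sigma$. Let $F$ be a small compact neighbourhood of $\supp\sigma$ on which $g<s+\eps$. Since $g_j\to g$ uniformly on $\partial F$, any large $j$ will do.

(ii) Testing the equations of $g$ and $-\phi$ with $(g+\phi)_+$ gives $\int_K(g+\phi)_+\,dm\leq0$. Thus $g\leq-s$ on $K$. The Green function is non-negative and lower semicontinuous, and $\nu_j\leq0$, so $\limsup g_j(z_j)\leq g(z)$ whenever $z_j\to z$ in $K$. Again any large $j$ will do.
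\end{proof}

\section{A two-constants theorem with poles and zeros}

For $\tau\geq2$, a \emph{$\tau$-solution} is a solution of
\begin{equation}\label{eq:tau}
\Delta v=\tau^2\rho^{-2}v
\end{equation}
on an open subset of $\Hy$. Its modulus is subharmonic. If $r=\dist(\cdot,z)$, then $(\cosh r)^{\tau-1}$ is a supersolution of \eqref{eq:tau}. The maximum principle therefore gives
\begin{equation}\label{eq:decay}
|v(z)|\leq(\cosh R)^{1-\tau}\sup\{|v(z')|:\dist(z,z')<R\}
\end{equation}
whenever $v$ is a $\tau$-solution on this disc.

Given $a\in\Hy$, introduce coordinates by $(z-a)/(z-\bar a)=e^{y+i\theta}$, $y<0$. The Fourier coefficients of $v=\sum v_k(y)e^{ik\theta}$ satisfy
\begin{equation}\label{eq:ode}
v_k''=(k^2+\tau^2\sinh^{-2}y)\,v_k\,.
\end{equation}
Let $R_k$ be the solution with $R_k\sim|y|^\alpha$ as $y\to0$, where $\alpha=\frac12+(\tau^2+\frac14)^{1/2}$. It is positive and convex, hence unbounded as $y\to-\infty$. We call $R_k(y)e^{ik\theta}$ the \emph{multipole} of degree $k$ at $a$. It is a $\tau$-solution on $\Hy\setminus\{a\}$, is $O(\rho^\alpha)$ near the real axis, and tends to zero as $\dist(z,a)\to\infty$. Distinct multipoles are linearly independent.

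\begin{defn}
For $q>0$, we say that $v$ has \emph{order at least $q$} at $a$ if it is a $\tau$-solution near $a$ and $v_k\equiv0$ for $|k|<q$. We say that $v$ has \emph{order at least $-q$} at $a$ if it is the sum of a $\tau$-solution near $a$ and a combination of multipoles at $a$ with $|k|\leq q$.
\end{defn}

The solutions of \eqref{eq:ode} which are bounded at $-\infty$ form a line. Hence having order at least $q>0$ amounts to at most $2q+1$ linear conditions.

\begin{lem}\label{growth}
Fix $\kappa\neq0$ and $y_0<-1$. Let $v$ be a $\tau$-solution on $\{-\infty<y\leq y_0+1\}$ of order at least $-\kappa\tau$ at $a$, and let $M$ be the supremum of $|v|$ on $|y-y_0|\leq1$. Then $|v|\leq Me^{\tau(C-\kappa y)}$ for $y\leq y_0-1$.
\end{lem}

\begin{proof}
If $k\neq0$ and $v_k$ is bounded at $-\infty$, comparison gives $|v_k(y)|\leq Me^{|k|(y-y_0)}$ for $y\leq y_0$. Summation settles the case $\kappa<0$, and bounds by $CM$ the terms with $|k|>q=\kappa\tau$ when $\kappa>0$. For $|k|\leq q$, the function $u=|v_k|+|v_k'|/q$ satisfies $u(y_0)\leq C\tau M$ and
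\[ |u'|\leq\bigl(q+\tau^2q^{-1}\sinh^{-2}y\bigr)u \]
by \eqref{eq:ode}. Gronwall's inequality finishes the proof.
\end{proof}

For a smooth function $\chi$ with $\nabla\chi\neq0$, let $\nu=\nabla\chi/|\nabla\chi|$ and let $e$ be a unit vector orthogonal to $\nu$. Write $\chi_{\nu\nu}$ and $\chi_{ee}$ for the corresponding entries of the Hessian, and put
\[ Q\chi=(|\nabla\chi|^2-\rho^{-2})\chi_{ee}+|\nabla\chi|^2\chi_{\nu\nu}+\rho^{-3}\chi_\rho\,. \]
Where $q=(|\nabla\chi|^2-\rho^{-2})^{1/2}$ is positive, differentiation gives
\begin{equation}\label{eq:Q}
\dv A(\nabla\chi)=\partial_\nu q+q\,\frac{\chi_{ee}}{|\nabla\chi|}=\frac{Q\chi}{q\,|\nabla\chi|}\,.
\end{equation}

\begin{defn}
An upper semicontinuous function $w$ with values in $[-\infty,\infty)$ is a \emph{subsolution} if $|\nabla\chi|\geq1/\rho$ and $Q\chi\geq0$ at every finite local maximum of $w-\chi$, for every smooth $\chi$.
\end{defn}

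This class is closed under maxima of two functions, addition of constants, and composition with the maps $z\mapsto\lambda z+b$ $(\lambda>0$, $b\in\R)$.

\begin{lem}\label{visc}
Let $v_\tau$ be $\tau$-solutions on an open set $O$, for a sequence $\tau\to\infty$, and suppose that the functions $\tau^{-1}\log|v_\tau|$ are locally uniformly bounded above. Then
\[ w(z)=\limsup_{\tau\to\infty,\ z'\to z}\tau^{-1}\log|v_\tau(z')| \]
is a subsolution on $O$.
\end{lem}

\begin{proof}
We use H\"ormander's Carleman estimate in the following form \cite[\S7.2]{Zw}. Let $V$ and $\chi$ be smooth real functions near a closed disc $\overline D$, and put
\[ p_1=|\xi|^2-|\nabla\chi|^2+V,\qquad p_2=-2\,\xi\cdot\nabla\chi\,. \]
If $\partial_\xi p_1\cdot\partial_zp_2-\partial_zp_1\cdot\partial_\xi p_2>0$ at all common zeros of $p_1$ and $p_2$ in $\overline D\times\R^2$, then for large $\tau$
\[ \tau^{3/2}\norm{e^{-\tau\chi}u}_{L^2}\leq C\norm{e^{-\tau\chi}(\Delta-\tau^2V)u}_{L^2}\qquad(u\in C_c^\infty(D)). \]
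For $V=\rho^{-2}$ there are no common zeros where $|\nabla\chi|<1/\rho$. Elsewhere they are $\xi=\pm qe$, and at these points the bracket equals $-4Q\chi$.

Suppose that $w-\chi$ has a finite local maximum at $z_0$ at which the required conditions fail. Adding a constant and $|z-z_0|^4$ to $\chi$, we may assume that the maximum is strict and equal to zero. The Carleman estimate holds in a small disc $D$ about $z_0$. Apply it to $\zeta v_\tau$, where $\zeta\in C_c^\infty(D)$ equals $1$ near $z_0$. For some $\eta>0$ and all large $\tau$ we have $|v_\tau|\leq e^{\tau(\chi-2\eta)}$ near $\supp\nabla\zeta$. Interior estimates give the same bound for $\nabla v_\tau$, up to a factor $C\tau$. Hence $\norm{e^{-\tau\chi}\zeta v_\tau}_{L^2}\leq e^{-\tau\eta}$. The mean value inequality on discs of radius $1/\tau$ now yields $w(z_0)\leq\chi(z_0)-\eta$, a contradiction.
\end{proof}

Taking $v_\tau=\rho^\alpha$, we see in particular that $\log\rho$ is a subsolution.

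\begin{lem}\label{comp}
Let $g\in C(O)\cap H^1_{\rm loc}(O)$ satisfy $-\dv A(\nabla g)=\gamma$ for a constant $\gamma>0$. If $w$ is a subsolution on $O$ and $w\leq g$ outside a compact set $F\subset O$, then $w\leq g$ on $O$.
\end{lem}

\begin{proof}
Choose open sets with $F\subset O''\cc O'\cc O$. Replacing $w$ by $\max\{w,\log\rho-C\}$ with $C$ large, we may assume that $w$ is bounded on $\overline{O'}$, and still $w\leq g$ on $\overline{O'}\setminus F$. For $z,z'\in\Hy$ write $z'=\lambda z+b$ with $\lambda>0$ and $b\in\R$, and put $c(z,z')=(\lambda-1)^2+b^2$. This function is smooth, and positive off the diagonal. The function
\[ W(z)=\max_{z'\in\overline{O'}}\bigl(w(z')-c(z,z')/\eps\bigr) \]
is locally semiconvex, and $W\geq w$ on $O'$. The maximising point tends to $z$ as $\eps\to0$, uniformly on $O''$. Given $\eta>0$, we may thus fix $\eps$ so that this point lies in $O'$ and $W\leq g+\eta$ near $\partial O''$.

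At each point of $O''$ the function $W$ is touched from below by a subsolution of the form $w(\lambda z+b)-\text{const}$. Hence $W$ is a subsolution on $O''$. By Alexandrov's theorem \cite[\S6.4]{EG} it is twice differentiable almost everywhere, and so $|\nabla W|\geq1/\rho$ and $QW\geq0$ almost everywhere. The pointwise Hessian $D^2W$ is the absolutely continuous part of the distributional one, and is locally integrable.

We claim that
\begin{equation}\label{eq:weak}
\int A(\nabla W)\cdot\nabla\psi\,dm\leq0\qquad(0\leq\psi\in C_c^\infty(O'')).
\end{equation}
Let $\Theta$ be smooth and convex, with $\Theta=0$ on $[0,t]$ and $\Theta'=1$ on $[2t,\infty)$. Then $|\Theta(q)-q|\leq2t$ and $|\Theta(q)-q\Theta'(q)|\leq2t$. The field $A_t(p)=\Theta(|A(p)|)\,p/|p|$ is smooth in $(z,p)$, and its derivative in $p$ is positive semidefinite. Let $W_j$ be mollifications of $W$. Their gradients are locally uniformly bounded, and their Hessians are locally uniformly bounded below. Hence $\dv A_t(\nabla W_j)$ is bounded below on $\supp\psi$, uniformly in $j$. By the computation in \eqref{eq:Q}, it converges almost everywhere to
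\[ \Theta'(q)\frac{QW}{q\,|\nabla W|}+\bigl(\Theta(q)-q\Theta'(q)\bigr)\frac{W_{ee}}{|\nabla W|}\geq-2t\rho\,|D^2W|\,, \]
where $q=|A(\nabla W)|$ and the left side is read as zero if $q\leq t$. Fatou's lemma gives $\int A_t(\nabla W)\cdot\nabla\psi\,dm\leq Ct$, and \eqref{eq:weak} follows as $t\to0$.

By density we may take $\psi=(W-g-\eta)_+$ in \eqref{eq:weak}. Then
\[ 0\leq\int_{O''}(A(\nabla W)-A(\nabla g))\cdot\nabla\psi\,dm\leq-\gamma\int_{O''}\psi\,dm\,. \]
Thus $w\leq W\leq g+\eta$ on $O''$, and $\eta$ was arbitrary.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{twoconst}
Let $g$ be a potential of a measure \eqref{eq:mu} on $G$, and let $\kappa_i'<\kappa_i$ be non-zero. For a sequence $\tau\to\infty$, let $v_\tau$ be a $\tau$-solution on $O=G\setminus\{a_i\}$ of order at least $-\kappa_i'\tau$ at each $a_i$. If $|v_\tau|\leq C$ in a fixed neighbourhood of $\partial G$, then
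\[ |v_\tau|\leq e^{\tau(g+o(1))}\quad\text{uniformly on }O. \]
\end{prop}

\begin{proof}
Let $M_\tau=\sup_O(\tau^{-1}\log|v_\tau|-g)$, which is finite by Lemma~\ref{growth}. Suppose that $M_\tau\geq3\eta>0$ along a subsequence, and put $w_\tau=\tau^{-1}\log|v_\tau|-M_\tau$. Then $\sup_O(w_\tau-g)=0$. Near $\partial G$ we have $w_\tau\leq g-\eta$ for large $\tau$. Near $a_i$, Lemma~\ref{growth} gives
\[ w_\tau-g\leq C+(\kappa_i-\kappa_i')\log|z-a_i| \]
with $C$ independent of $\tau$. Hence $w_\tau\leq g-\eta$ outside a fixed compact set $F\subset O$. The subsolution $w$ obtained by applying Lemma~\ref{visc} to $e^{-\tau M_\tau}v_\tau$ therefore satisfies $w\leq g-\eta$ off $F$, and $w=g$ at some point of $F$. This contradicts Lemma~\ref{comp}, applied to $g-\eta$.
\end{proof}

\section{Singular values on solids of revolution}

Let $S$ run through an orthonormal basis of spherical harmonics on the unit sphere of $\R^{d-1}$. The number of those of degree $\ell$ is $m_\ell\sim2\ell^{d-3}/(d-3)!$ (see \cite[Chapter~5]{ABR}). The function
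\[ u(x)=\rho^{-(d-2)/2}\,v(x_1+i\rho)\,S(x'/\rho) \]
is harmonic off the axis precisely when $v$ satisfies \eqref{eq:tau} with
\[ \tau^2=\tau_\ell^2=\Bigl(\ell+\frac{d-3}2\Bigr)^2-\frac14\,, \]
and $\norm u_{L^2(\Omega)}=\norm v_{L^2(\Omega^*)}$. The axis is removable for bounded harmonic functions. So $u\in h^2(\Omega_1)$ if and only if $v$ belongs to the space $H_\ell$ of solutions in $L^2(\Omega_1^*)$ for which $\rho^{-(d-2)/2}v$ is locally bounded near the points of the axis in $\Omega_1$. Since $\alpha=\ell+(d-2)/2$, multipoles satisfy this boundedness condition.

It follows that the singular values of $J$ are those of the restriction maps $J_\ell:H_\ell\to L^2(X)$, each repeated $m_\ell$ times. Let $N(t)$ and $N_\ell(t)$ count the singular values of $J$ and $J_\ell$ which are at least $e^{-t}$. Then
\begin{equation}\label{eq:sum}
N(t)=\sum_{\ell\geq0}m_\ell N_\ell(t)\,.
\end{equation}
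If $\Omega'\cc\Omega_1$ is of revolution, the mean value property of $u$ and integration over the spheres $|x'|=\rho$ give
\begin{equation}\label{eq:sup}
\sup_{(\Omega')^*}|v|\leq C\norm v_{H_\ell}\qquad(v\in H_\ell).
\end{equation}

\begin{lem}\label{crude}
For $t\geq1$ we have $N_\ell(t)\leq Ct$ for all $\ell$, and $N_\ell(t)=0$ for $\ell\geq Ct$.
\end{lem}

\begin{proof}
Cover $\overline\Omega_2$ by finitely many balls, centred off the axis, whose concentric doubles lie in $\Omega_1$. The leading Taylor polynomial of a solution of \eqref{eq:tau} is a homogeneous harmonic polynomial in two variables. So at most $Ck$ linear conditions on $v$ make $u$ vanish to order $k$ at all the centres. Expansion in homogeneous harmonic polynomials then gives $\norm u_{L^2(\Omega_2)}\leq C2^{-k}\norm u_{L^2(\Omega_1)}$, which proves the first assertion. For the second, take $\Omega_2\cc\Omega'\cc\Omega_1$ and combine \eqref{eq:sup} with \eqref{eq:decay} to get $\norm{J_\ell}\leq Ce^{-\ell/C}$.
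\end{proof}

\begin{prop}\label{modes}
Suppose that $E$ is differentiable at $s>0$ and that $t_\ell/\tau_\ell\to s$. Then $\liminf N_\ell(t_\ell)/\tau_\ell\geq E'(s)/\pi$. If the pair is regular, then
\[ \lim_{\ell\to\infty}\frac{N_\ell(t_\ell)}{\tau_\ell}=\frac{E'(s)}\pi\,. \]
\end{prop}

\begin{proof}
Write $\tau=\tau_\ell$ and let $0<\eps<1$. We shall show that
\begin{align}
\liminf N_\ell((s+3\eps)\tau)/\tau&\geq(1-\eps)(E'(s)-\eps)/\pi\,,\label{eq:low}\\
\limsup N_\ell((s-3\eps)\tau)/\tau&\leq(1+\eps)(E'(s)+2\eps)/\pi\,,\label{eq:up}
\end{align}
the latter for regular pairs. The assertion follows on applying these bounds at points of differentiability tending to $s$ from either side, because $E$ is convex and $N_\ell$ is increasing.

To prove \eqref{eq:low}, take the condenser of Lemma~\ref{flux}(i). We may assume that its flux $\Phi$ is positive. Take $F$, $a_i$, $\kappa_i$ and the potential $g$ from Proposition~\ref{discrete}(i), with $F$ contained in $Y$ and within distance $1$ of $K$. Let $L_\tau$ be the span of the multipoles at the points $a_i$ of degrees $|k|\leq(1-\eps)\kappa_i\tau$. Then
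\[ \dim L_\tau=(1-\eps)\Phi\tau/\pi+O(1)\,. \]
For $v\in L_\tau$ put $M(v)=\max_{\partial F}|v|$. By the maximum principle $|v|\leq M(v)$ off $F$. So \eqref{eq:decay} gives
\begin{equation}\label{eq:off}
|v(z)|\leq(\cosh\dist(z,F))^{1-\tau}M(v)\qquad(z\notin F).
\end{equation}
Since $\cosh\dist(z,F)\geq(1+|z|)/C$, it follows that $v\in H_\ell$ and $\norm v_{H_\ell}\leq CM(v)$ for large $\tau$. By unique continuation, $M(v)>0$ unless $v=0$.

We claim that for large $\tau$
\[ M(v)\leq e^{\tau(s+2\eps)}\norm v_{L^2(X)}\qquad(v\in L_\tau). \]
Otherwise there is a sequence $v_\tau\in L_\tau$ with $M(v_\tau)=e^{\tau(s+2\eps)}$ and $\norm{v_\tau}_{L^2(X)}\leq1$. This sequence is bounded near $\partial G$: on compact subsets of $X$ by subharmonicity, and on $\{\dist(\cdot,K)>s+5\}$ by \eqref{eq:off}. Proposition~\ref{twoconst}, with $\kappa_i'=(1-\eps)\kappa_i$, then gives $M(v_\tau)\leq e^{\tau(s+\eps+o(1))}$, which is absurd. Thus $\norm{J_\ell v}\geq e^{-\tau(s+3\eps)}\norm v_{H_\ell}$ on $L_\tau$, and \eqref{eq:low} follows from the min-max principle.

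To prove \eqref{eq:up}, fix $\Omega_2\cc\Omega'\cc\Omega_1$ and put $X_0=\overline X\cap\{\rho\geq\rho_0\}$. We take $\rho_0$ so small that $X_0$ is non-empty and the hyperbolic discs of radius $s+2$ centred in $X\setminus X_0$ lie in $(\Omega')^*$. Take the condenser of Lemma~\ref{flux}(ii), and $a_i$, $\kappa_i$, $g$ from Proposition~\ref{discrete}(ii). The functions $v\in H_\ell$ of order at least $(1+\eps)|\kappa_i|\tau$ at each $a_i$ form a subspace of codimension at most
\[ (1+\eps)(\Phi+\eps)\tau/\pi+O(1)\,. \]
Let $v$ be a unit vector in this subspace. By \eqref{eq:sup} it is bounded by $C$ on $G$ and on $(\Omega')^*$. Proposition~\ref{twoconst}, with $\kappa_i'=(1+\eps)\kappa_i$, gives $|v|\leq e^{-\tau(s-2\eps)}$ on $X_0$ for large $\tau$. This is uniform in $v$, since the proposition applies to every sequence of such functions. On $X\setminus X_0$ the same bound follows from \eqref{eq:decay}. As $X$ has finite area, $\norm{J_\ell v}<e^{-\tau(s-3\eps)}$ for large $\tau$, and \eqref{eq:up} follows.
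\end{proof}

We are now in a position to prove the main result.

\begin{theorem}\label{main}
Let $d\geq3$. For every pair $(\Omega_1,\Omega_2)$ we have
\[ \liminf_{t\to\infty}N(t)/t^{d-1}\geq\Ca(\Omega_1,\Omega_2)\,. \]
If the pair is regular, then $N(t)/t^{d-1}\to\Ca(\Omega_1,\Omega_2)$. Equivalently,
\[ \lim_{n\to\infty}\frac{-\log s_n(J)}{n^{1/(d-1)}}=\Ca(\Omega_1,\Omega_2)^{-1/(d-1)}. \]
\end{theorem}

\begin{proof}
By \eqref{eq:sum},
\[ \frac{N(t)}{t^{d-1}}=\int_0^\infty\frac{m_{\lfloor rt\rfloor}}{t^{d-3}}\,\frac{N_{\lfloor rt\rfloor}(t)}t\,dr\,. \]
By Lemma~\ref{crude} the integrand is uniformly bounded and supported in a fixed interval. For a regular pair, Proposition~\ref{modes} shows that it converges for almost every $r$ to
\[ \frac{2}{\pi\,(d-3)!}\,r^{d-2}E'(1/r)\,. \]
The integral of this function is $\Ca$, by \eqref{eq:C}, and dominated convergence applies. For a general pair we use the first part of Proposition~\ref{modes} and Fatou's lemma.
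\end{proof}

\section{Widths, eigenvalues and conformal capacity}

To pass to other norms we need a continuity property of $\Ca$.

\begin{lem}\label{cont}
Let $(\Omega_1,\Omega_2)$ be regular and $\eps>0$. There is a regular pair with $\Omega_2\cc U_2\cc U_1\cc\Omega_1$ and $\Ca(U_1,U_2)<\Ca+\eps$. Moreover, if $\Omega_1^\eta$ is the Euclidean $\eta$-neighbourhood of $\Omega_1$, then $\Ca(\Omega_1^\eta,\Omega_2)\to\Ca$ as $\eta\to0$.
\end{lem}

\begin{proof}
By dominated convergence it suffices to prove that the energies converge for each $s$. For the second assertion this follows from (L). For the first, let smooth bounded sets of revolution $U_2^j$ decrease to $\overline\Omega_2$, and let $U_1^j$ increase to $\Omega_1$. Fix $\Omega_2\cc\Omega'\cc\Omega''\cc\Omega_1$. Choose $\rho_0$ so small that $X_0=\overline X\cap\{\rho\geq\rho_0\}$ is non-empty and $Z=(\Omega')^*\cap\{\rho<\rho_0\}$ has distance more than $s$ from $\Hy\setminus(\Omega'')^*$. If $\psi\geq0$ is as in Lemma~\ref{cutoff}, truncated at height $s$, then $s-\max\{\psi,s-\dist(\cdot,Z)\}$ is a competitor for $(U_1^j,U_2^j)$ for all large $j$. By (T) its energy is at most $I(\psi)$.
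\end{proof}

The following is the solution of Kolmogorov's problem in its classical form.

\begin{coro}
Let $(\Omega_1,\Omega_2)$ be regular. The Kolmogorov widths $d_n$ in $C(\overline\Omega_2)$ of the set $\{u\in h(\Omega_1):|u|\leq1\}$ satisfy
\[ \lim_{n\to\infty}\frac{-\log d_n}{n^{1/(d-1)}}=\Ca^{-1/(d-1)}. \]
\end{coro}

\begin{proof}
Let $h^\infty(\Omega_1)$ be the space of bounded harmonic functions. The restriction map $h^\infty(\Omega_1)\to C(\overline\Omega_2)$ factors through $h^2(U_1)\to h^2(U_2)$, and it is itself a factor of $h^2(\Omega_1^\eta)\to L^2(\Omega_2)$. Kolmogorov numbers have the ideal property and coincide with singular values in Hilbert spaces. Now apply Theorem~\ref{main} and Lemma~\ref{cont}.
\end{proof}

Following \cite{BC}, a linear operator $L$ on $h(\Omega_1)$ is called \emph{$\Omega_2$-bounded} if for each $U\cc\Omega_1$ there is a constant $k$ with $\norm{Lu}_{L^2(U)}\leq k\norm u_{L^2(\Omega_2)}$ for all $u\in h(\Omega_1)$.

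\begin{coro}
Let $(\Omega_1,\Omega_2)$ be regular. Every $\Omega_2$-bounded operator $L$ on $h(\Omega_1)$ satisfies
\[ \limsup_{n\to\infty}\frac{\log|\lambda_n(L)|}{n^{1/(d-1)}}\leq-\frac{d-1}d\,\Ca^{-1/(d-1)}, \]
and equality holds for some such $L$.
\end{coro}

\begin{proof}
By the proof of \cite[Theorem~5.3]{BC}, the non-zero eigenvalues of $L$ are those of $TJ'$, where $J':h^2(U_1)\to h^2(\Omega_2)$ is the canonical identification and $T$ is bounded. Weyl's inequality gives
\[ |\lambda_n(L)|\leq\norm T\,\bigl(s_1(J')\cdots s_n(J')\bigr)^{1/n}. \]
Since $J'$ factors through $h^2(U_1)\to h^2(U_2)$, the bound follows from Theorem~\ref{main} and Lemma~\ref{cont}.

For equality we use the standard example for the sharpness of Weyl's inequality (compare \cite{Ban}). Let $Je_n=s_n(J)f_n$ be a singular system. Choose integers $n_k$ with $n_k/n_{k-1}\to\infty$, and let $\varpi$ permute each block $(n_{k-1},n_k]$ cyclically. The operator $Lu=\sum_n(u,f_n)_{L^2(\Omega_2)}\,e_{\varpi(n)}$ is $\Omega_2$-bounded. The $k$th block contributes $n_k-n_{k-1}$ eigenvalues whose modulus is the geometric mean of the $s_n(J)$ over the block. By Theorem~\ref{main}, the logarithm of this mean is asymptotic to $-\frac{d-1}d(n_k/\Ca)^{1/(d-1)}$.
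\end{proof}

In the plane, the constant in Kolmogorov's problem is a multiple of the conformal capacity
\[ \capa(\Omega_1,\Omega_2)=\inf\Bigl\{\int_{\R^d}|\nabla\psi|^d\,dx:\psi=0\text{ on }\Omega_2,\ \psi=1\text{ off }\Omega_1\Bigr\}. \]
We now show that the analogous formula in higher dimensions is true only for balls.

\begin{prop}\label{rigid}
Let $(\Omega_1,\Omega_2)$ be a pair of bounded sets with smooth boundaries such that $\Gamma=\Omega_1\setminus\overline\Omega_2$ is connected. Then
\[ \Ca(\Omega_1,\Omega_2)\leq\frac{2\capa(\Omega_1,\Omega_2)}{(d-1)!\,|S^{d-1}|}\,, \]
with equality if and only if $\Omega_1$ and $\Omega_2$ are balls.
\end{prop}

\begin{proof}
The extremal function $\psi$ is unique, hence rotationally invariant. It is continuous, and in $\Gamma$ it is $C^1$, takes values in $(0,1)$, and is smooth where $\nabla\psi\neq0$ (see \cite{Lin}). We have
\[ d\int_0^\infty f(sp)\,s^{-d-1}\,ds=\rho^{d-2}|p|^d\int_1^\infty\frac{\sqrt{r^2-1}}{r^d}\,dr . \]
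The last integral equals $\pi|S^{d-2}|/((d-1)(d-2)|S^{d-1}|)$. So the inequality follows from $E(s)\leq I(s\psi)$, and equality means that $E(s)=I(s\psi)$ for almost all $s$.

For concentric balls centred at the origin, $\psi$ is an affine function of $\log|z|$ in $\Gamma^*$, and $E(s)=I(s\psi)$ by Jensen's inequality along rays. Other nested balls reduce to this case by an isometry of $\Hy$. The corresponding M\"obius map of $\R^d$ preserves the conformal capacity.

Conversely, suppose that equality holds. By \eqref{eq:Q}, at each point of $\Gamma^*$ where $\nabla\psi\neq0$ we have
\[ 0=Q(s\psi)=s^3|\nabla\psi|^2\Delta\psi-s\rho^{-3}(\rho\psi_{ee}-\psi_\rho) \]
for almost all large $s$. Thus $\Delta\psi=0$ and $\rho\psi_{ee}=\psi_\rho$ there. By Rad\'o's theorem applied to $\partial\psi/\partial z$, the function $\psi$ is harmonic in all of $\Gamma^*$. The second equation says that its level curves are arcs of hyperbolic geodesics. Such an arc cannot reach $\partial\Gamma^*$, where $\psi$ is $0$ or $1$, so by analyticity it extends to a full semicircle.

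Take two nearby level semicircles with different values. The even extension of $\psi$ across the real axis is harmonic in the ring between the two corresponding circles, and constant on each of them. Hence $\psi$ is an affine function of $\log|Mz|$ in this ring, for some M\"obius map $M$ preserving $\Hy$. By analyticity this holds throughout $\Gamma^*$, and so $\Gamma$ is the region between two spheres.
\end{proof}

\begin{ex}
For concentric balls whose radii have ratio $e^L$ we find
\[ E'(s)=\int_0^\pi\sqrt{(s^2L^{-2}-\sin^{-2}\theta)_+}\,d\theta=\pi\,(s/L-1)_+\,. \]
Then \eqref{eq:C} gives $\Ca=2L^{1-d}/(d-1)!$, in agreement with \cite[Proposition~3.5]{BC}.

Now let $d=3$, and let $\Omega_2\cc\Omega_1$ be solid tori whose sections are concentric hyperbolic discs of radii $r_2<r_1$. The radial function with derivative $(1+\kappa^2\sinh^{-2}r)^{1/2}$ solves the Euler--Lagrange equation and has flux $2\pi\kappa$. Hence $E'(s(\kappa))=2\pi\kappa$, where
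\[ s(\kappa)=\int_{r_2}^{r_1}\sqrt{1+\kappa^2\sinh^{-2}r}\;dr\,, \]
and \eqref{eq:C} gives
\[ \Ca=2\int_0^\infty\frac{d\kappa}{s(\kappa)^2}\leq\frac4{r_1-r_2}\Bigl(\int_{r_2}^{r_1}\frac{dr}{\sinh r}\Bigr)^{-1}. \]
As $r_2\to0$ the right side tends to zero. The conformal capacity stays bounded below, because a circle has positive conformal capacity. So the inequality of Proposition~\ref{rigid} cannot be reversed, even up to a constant factor.
\end{ex}

\end{document}
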